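# A short proof of the direct limit formula for the maximal C\*-algebra of quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Mathieu and Ortega proved that the maximal C\*-algebra of quotients of a unital C\*-algebra $A$ is a direct limit of spaces of completely bounded bimodule maps on submodules of $A\otimes_hA$. We give a short proof from the defining properties of the injective envelope. It uses no earlier result on algebras of quotients or on essential ideals, and no extension theorem for module maps.

## 1. The theorem

Let $A$ be a unital C\*-algebra and let $B=I(A)$ be its injective envelope. A right ideal $J$ of $A$ is *essential* if it meets every nonzero right ideal nontrivially. Equivalently, for every $a\ne0$ in $A$ there is $b\in A$ with $0\neq ab\in J$. The set $\mathcal J$ of closed essential right ideals is closed under finite intersections, so it is directed by reverse inclusion. Following [AMO], put

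$$
Q_J=\{q\in B: qJ\subseteq A,\ J^*q\subseteq A\},\qquad
Q_b=\bigcup_{J\in\mathcal J}Q_J,\qquad
Q_{\max}(A)=\overline{Q_b}.
$$

The space $Q_b$ is denoted $Q^s_{\max}(A)_b$ there.

The Haagerup tensor product $A\otimes_hA$ is the completion of $A\otimes A$ for the matrix norms

$$
\|u\|_h=\inf\{\|v\|\,\|w\| : u=v\odot w,\ v\in M_{m,r}(A),\ w\in M_{r,m}(A),\ r\ge1\},
$$

where $(v\odot w)_{ij}=\sum_k v_{ik}\otimes w_{kj}$. It is an $A$-bimodule under $a(x\otimes y)b=ax\otimes yb$. For $J\in\mathcal J$ put

$$
\mathcal M_J=\overline{A\otimes J+J^*\otimes A}\subseteq A\otimes_hA,
\qquad X_J=CB_{A\text{-}A}(\mathcal M_J,A).
$$

Thus $X_J$ is the space of completely bounded bimodule maps, with matrix norms given by $M_n(X_J)=CB_{A\text{-}A}(\mathcal M_J,M_n(A))$. The restriction maps $X_J\to X_K$, for $K\subseteq J$, form a direct system. For $q\in B$ write $\psi_q(a\otimes b)=aqb$.

**Theorem** (Ara–Mathieu–Ortega [AMO, Theorem 2.9]). *The maps $q\mapsto\psi_q|_{\mathcal M_J}$, $q\in Q_J$, induce a completely isometric isomorphism of operator $A$-bimodules*

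$$
Q_b\cong\operatorname{alg}\varinjlim_{J\in\mathcal J}X_J .
$$

*Consequently, $Q_{\max}(A)=\varinjlim_{J\in\mathcal J} X_J$ in the category $\mathcal O_1$ of (complete) operator spaces and complete contractions.*

### Earlier work

The only proof known to me is the one in [AMO]. It takes two results from Ara and Mathieu's theory of $Q_{\max}(A)$:

1. A compatible pair of module maps on $J$ and $J^*$ is implemented by a unique element of $I(A)$ [AM, Lemma 4.7 and the subsequent remarks].
2. The norm of a matrix of such elements equals the norm of the corresponding matrix of left multiplications on $J$ [AM, Lemma 3.9].

It then treats scalar and matrix norms separately. The matrix step uses a shuffle computation and refers to the identity $Q_{\max}(M_n(A))=M_n(Q_{\max}(A))$, which is derived from a theorem on corners.

A direct limit construction with one-sided module maps appears in [AM, §4]. Earlier, Frank and Paulsen [FP, Theorem 2.1] implemented completely bounded module maps by elements of $I(A)$, using an off-diagonal extension argument. They proved uniqueness for essential two-sided ideals [FP, Lemma 4.1].

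### What is new

The contribution is a simpler proof of the full theorem. Given a matrix-valued bimodule map $\psi$ on $\mathcal M_J$, we write down its implementing element:

$$
q=E(T),\qquad T\text{ a weak operator cluster point of }\psi(1\otimes e_\lambda).
$$

Here $(e_\lambda)$ is a left approximate identity of $J$, and $E$ is a conditional expectation onto $I(A)$, applied entrywise. The inequality $\|q\|\le\|\psi\|$ is then immediate, and $\|\psi\|_{cb}\le\|q\|$ follows from the definition of the Haagerup norm.

Existence and all the matrix norms are therefore settled in one step. Results 1 and 2, the separate matrix computation, and the results on corners and matrix algebras are not invoked. What remains is uniqueness of $q$, which we prove directly. The argument also shows that every *bounded* bimodule map $\psi:\mathcal M_J\to M_n(A)$ is completely bounded, with $\|\psi\|_{cb}=\|\psi\|$.

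The individual devices have precedents. The statement of Lemma 1 below is contained in [AM, §3]. The idea of passing a norm identity from $A$ to $I(A)$ appears in [FP, Lemma 4.1], and related norm conditions for one-sided ideals appear in [KP, Theorem 5.1] and [AM, §3]. Weak limits along approximate identities are the classical way to realise multipliers [Pe, §3.12]. We match the left and right actions as in [FP, Theorem 4.2].

## 2. Standard facts used

Represent $B$ faithfully and unitally on a Hilbert space $H$. Beyond elementary operator theory, we use three textbook facts.

**(F1) Defining properties of the injective envelope** ([H]; [Pa, Chapter 15]). $B$ is a C\*-algebra containing $A$ as a unital C\*-subalgebra. It is *injective*, so there is a completely contractive projection $E$ of $\mathcal B(H)$ onto $B$. It is an *essential extension* of $A$: a complete contraction from $B$ to an operator space is completely isometric if its restriction to $A$ is.

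**(F2) Tomiyama's theorem** [BO, Theorem 1.5.10]. A contractive projection of a C\*-algebra onto a C\*-subalgebra is a bimodule map over that subalgebra. In particular, $E(Tb)=E(T)b$ for $T\in\mathcal B(H)$ and $b\in B$.

**(F3) Approximate identities** [M, Theorem 3.1.2]. A closed right ideal $J$ of a C\*-algebra contains a net of positive contractions $(e_\lambda)$ with $e_\lambda x\to x$ for all $x\in J$.

When an operator on $H$ multiplies a matrix or a column, it acts entrywise. That is, we identify it with the corresponding constant diagonal matrix.

## 3. The proof

Fix $J\in\mathcal J$. Essentiality extends to columns:

$$
\text{for every nonzero column }v\in A^n\text{ there is }b\in A\text{ with }0\ne vb\in J^n. \tag{1}
$$

To see this, go through the coordinates in turn. If the current coordinate is nonzero, multiply the whole column on the right so that this coordinate becomes a nonzero element of $J$. The column stays nonzero, and coordinates already in $J$ stay in $J$.

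**Lemma 1.** *If $q\in B$ and $qJ=0$, then $q=0$.*

*Proof.* Let $p\in\mathcal B(H)$ be the projection onto the closed linear span of $JH$. Then $qp=0$, and $px=x$ for $x\in J$. By (F1), it suffices to show that the complete contraction $B\to\mathcal B(H)$, $b\mapsto bp$, is completely isometric on $A$.

Let $a\in M_n(A)$ and $0\le t<\|a\|$. Then $h=(a^*a-t^2)_+$ is nonzero. Applying (1) to a nonzero column of $h$, we obtain $w\in A^n$ such that $x=hw$ is a nonzero element of $J^n$. Now

$$
x^*a^*ax-t^2x^*x=w^*h(a^*a-t^2)hw=w^*h^3w\ge0 .
$$

Hence

$$
t\|x\|\le\|ax\|=\|apx\|\le\|ap\|\,\|x\|.
$$

Dividing by $\|x\|$ and letting $t\uparrow\|a\|$ gives $\|ap\|=\|a\|$. ∎

**Lemma 2.** *The map $q\mapsto\psi_q|_{\mathcal M_J}$ is a complete isometry of $Q_J$ onto $X_J$.*

*Proof.* Fix $n$. For $q\in M_n(B)$, the formula $\psi_q(a\otimes b)=aqb$ defines a bimodule map $A\otimes A\to M_n(B)$ whose entries are the maps $\psi_{q_{ij}}$. Its amplifications send $v\odot w$ to $v\,\mathrm{diag}(q,\dots,q)\,w$. So it extends to $A\otimes_hA$, and

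$$
\|\psi_q\|_{cb}\le\|q\|. \tag{2}
$$

If $q\in M_n(Q_J)$, then $\psi_q$ maps $\mathcal M_J$ into $M_n(A)$. Since $\psi_q(1\otimes x)=qx$, Lemma 1 applied entrywise shows that $\psi_q|_{\mathcal M_J}$ determines $q$.

Conversely, let $\psi:\mathcal M_J\to M_n(A)$ be a bounded bimodule map, and take $(e_\lambda)$ as in (F3). The net $\psi(1\otimes e_\lambda)$ is bounded by $\|\psi\|$, so it has a weak operator cluster point $T\in M_n(\mathcal B(H))$ with $\|T\|\le\|\psi\|$. For $x\in J$,

$$
\psi(1\otimes e_\lambda)\,x=\psi(1\otimes e_\lambda x)\longrightarrow\psi(1\otimes x)
$$

in norm, so $Tx=\psi(1\otimes x)\in M_n(A)$. Put $q=(E(T_{ij}))\in M_n(B)$. Then $\|q\|\le\|\psi\|$, and (F2) gives

$$
qx=(E(T_{ij}x))=\psi(1\otimes x)\qquad(x\in J). \tag{3}
$$

For $x,y\in J$ we therefore have $\psi(y^*\otimes1)\,x=\psi(y^*\otimes x)=y^*qx$. By Lemma 1, again entrywise,

$$
y^*q=\psi(y^*\otimes 1)\qquad(y\in J). \tag{4}
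$$

Equations (3) and (4) show that $q\in M_n(Q_J)$. They also show that $\psi=\psi_q|_{\mathcal M_J}$, because the elements $1\otimes x$ and $y^*\otimes1$ generate $\mathcal M_J$ as a closed bimodule. Finally, by (2),

$$
\|q\|\le\|\psi\|\le\|\psi\|_{cb}\le\|q\|.
$$

Thus $M_n(Q_J)\to M_n(X_J)$ is a surjective isometry for every $n$. ∎

**Proof of the Theorem.** Under the identifications of Lemma 2, the restriction map $X_J\to X_K$ is the inclusion $Q_J\subseteq Q_K$. The algebraic direct limit of the $X_J$ is therefore $\bigcup_JQ_J=Q_b$, completely isometrically.

For the module structure, let $c,d\in A$ and $q\in Q_J$, and consider the closed right ideal

$$
K=\{x\in A: dx\in J,\ c^*x\in J\}.
$$

It is essential: for $z\ne0$, applying (1) to the column with entries $z,dz,c^*z$ gives $b$ with $0\ne zb\in K$. We have $cqdK\subseteq cqJ\subseteq A$ and $K^*cqd\subseteq J^*qd\subseteq A$, so $cqd\in Q_K$. Thus $Q_b$ is an $A$-sub-bimodule of the C\*-algebra $B$, and hence an operator $A$-bimodule.

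On the direct limit, the module action sends the class of $\psi\in X_J$ to the class of the map

$$
c\psi d:\ \sum_i a_i\otimes b_i\longmapsto\psi\Big(\sum_i a_ic\otimes db_i\Big),
$$

defined initially on $A\otimes K+K^*\otimes A$. For $\psi=\psi_q$ this map is $\psi_{cqd}$. So the action is well defined, it is the one used in [AMO], and our complete isometry is a bimodule isomorphism.

Finally, a compatible family of complete contractions from the spaces $X_J\cong Q_J$ into a complete operator space defines one complete contraction on their union $Q_b$. This extends uniquely to a complete contraction on $\overline{Q_b}=Q_{\max}(A)$, which is the universal property of the direct limit in $\mathcal O_1$. ∎

## References

Result numbers in [AM], [AMO], [FP] and [KP] follow the arXiv versions, or the citations in [AMO].

[AM] P. Ara and M. Mathieu, *Maximal C\*-algebras of quotients and injective envelopes of C\*-algebras*, Houston J. Math. 34 (2008); arXiv:0704.3711.

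[AMO] P. Ara, M. Mathieu and E. Ortega, *The maximal C\*-algebra of quotients as an operator bimodule*, Arch. Math. (Basel) 92 (2009); arXiv:0810.2500.

[BO] N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, American Mathematical Society, 2008.

[FP] M. Frank and V. I. Paulsen, *Injective envelopes of C\*-algebras as operator modules*, Pacific J. Math. 212 (2003); arXiv:math/0106131.

[H] M. Hamana, *Injective envelopes of C\*-algebras*, J. Math. Soc. Japan 31 (1979), 181–197.

[KP] M. Kaneda and V. I. Paulsen, *Characterizations of essential ideals as operator modules over C\*-algebras*, J. Operator Theory 49 (2003); arXiv:math/0102134.

[M] G. J. Murphy, *C\*-Algebras and Operator Theory*, Academic Press, 1990.

[Pa] V. I. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[Pe] G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
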